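\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breakable]{tcolorbox}
\usepackage{hyperref}

\newcommand{\Tr}[1]{\mathrm{Tr}\left[#1\right]}
\newcommand{\TrP}[2]{\mathrm{Tr}_{#1}\left[#2\right]}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand{\id}{\mathbf{1}}
\newcommand{\idO}{\mathbb{I}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\title{Fisher information and the linearity of quantum dynamics}
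\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Chentsov--Petz theorem derives the Fisher information metrics from the notion of physical evolution. Scandi, Abiuso, Surace and De Santis proved a converse: a linear map whose tensor product with the identity on an ancilla contracts a Fisher metric is completely positive. We show that neither linearity nor the tensor product form has to be assumed. A continuously differentiable map of system and ancilla that leaves the state of the ancilla unchanged and contracts the Bures metric equals $\Phi\otimes\idO$ for a linear map $\Phi$. One ancillary qubit suffices for this, and an ancilla as large as the system makes $\Phi$ a quantum channel. Bures is the only Fisher metric with this property. For all the others the same conclusion holds if the map also commutes with dephasing of the ancilla. We deduce that nonlinear master equations cannot be Markovian in the sense of Bures information. Finally, the result is stable: if Bures information grows by a factor of at most $1+\delta$, the evolution of a $d$-level system is within $O(\sqrt\delta\,\log d)$ of a channel. This is optimal in $\delta$ and $d$ simultaneously.
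\end{abstract}

\begin{tcolorbox}[breakable,title=\textbf{Index}]
\textbf{I. Introduction}\\[3pt]
\textbf{II. From quantum Fisher information to physical evolutions}\\
\emph{The Fisher metrics are introduced, and the known result for linear maps is recalled (Thm.~\ref{thm:linear}).}\\[3pt]
\textbf{III. Linearity from the contraction of Fisher information}\\
\emph{Linearity, product form and positivity are derived together, for every Fisher metric (Thm.~\ref{thm:main}). Box~1 examines the hypotheses.}\\[2pt]
\hspace*{1em}\textbf{A. The special role of the Bures metric}\\
\hspace*{1em}\emph{Only this metric needs no dephasing condition (Thm.~\ref{thm:only}). It needs no regularity either (Thm.~\ref{thm:fidelity}).}\\
\hspace*{1em}\textbf{B. Markovianity and nonlinear master equations}\\
\hspace*{1em}\emph{A monotone loss of Bures information forces the Lindblad form (Thm.~\ref{thm:markov}).}\\[3pt]
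\textbf{IV. Stability under a gain of Fisher information}\\
\emph{The distance from the set of channels is bounded (Thm.~\ref{thm:upper}), and the bound is attained up to a universal constant (Thm.~\ref{thm:lower}).}\\[3pt]
\textbf{V. Conclusions and open questions}
\end{tcolorbox}

\section{Introduction}

A physical theory has to say which changes of state are possible. In quantum theory the answer has three parts: density matrices evolve linearly, an evolution $\Phi$ acts as $\Phi\otimes\idO$ in the presence of a spectator, and this extended map sends states to states. It follows that no evolution makes two preparations easier to tell apart. This last statement can be understood without the formalism that produced it, so it is natural to ask how much of the formalism can be recovered from it.

For nearby states distinguishability is measured by a metric, and the metrics contracted by all physical evolutions are the Fisher information metrics~\cite{chentsov,petz}. Building on a study of Markovianity~\cite{abiuso}, Scandi, Abiuso, Surace and De Santis reversed this relation~\cite{source}. They showed that a linear, invertible, trace-preserving map that contracts a Fisher metric is positive, and that it is completely positive if $\Phi\otimes\idO$ contracts the metric as well. Invertibility and trace preservation were removed in~\cite{physicality}. These results recover the third part of the answer above, and take the first two as given.

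Linearity has mostly been approached through the impossibility of signalling~\cite{gisin,sbg}, or through related locality postulates~\cite{jordan,wilson,mestoudjian}. In the signalling argument a distant measurement prepares conditional states, and the evolution is applied to each of them separately. In~\cite{wilson} the evolution is required to commute with the measurement update. Some input of this kind is needed, since there are nonlinear evolutions under which each reduced state evolves autonomously~\cite{polchinski,czachor}; see~\cite{bielinska} for a recent analysis. On the metric side, bijections that \emph{preserve} the fidelity are unitary or antiunitary~\cite{molnar}, but mere contraction is compatible with nonlinearity, even on pure states~\cite{mori}.

Here we show that, once a quantum ancilla is present, contraction of Fisher information yields all three parts (Sec.~\ref{sec:main}). The information about a parameter that can be read optimally from an idle ancilla is never lost. For such parameters the contraction inequality is therefore saturated, and saturation forces the evolution to commute with conditioning on the ancilla. The property from which the earlier arguments start thus becomes a consequence. We then determine, up to a universal constant, how much nonlinearity a small gain of Fisher information allows (Sec.~\ref{sec:stability}).

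\section{From quantum Fisher information to physical evolutions}

We consider an input system $A$, an output system $A'$ and an ancilla $R$, of finite dimensions $d,d',k\geq2$. We write $\cH$, $\cP^\circ$, $\cS$ and $\cS^\circ$ for the Hermitian matrices, the positive definite matrices, the states and the full-rank states. Operators on $R$ are tacitly tensored with the identity, and $X_R$ is the partial trace of $X$ over the system. For a unit vector $v$ of $R$ we set:
\begin{align}
P_v:=\ketbra{v}{v}\,,\qquad X_v:=\bra{v}X\ket{v}\,,\qquad
\Delta_v(X):=P_vXP_v+(\id-P_v)X(\id-P_v)\,.
\end{align}
Thus $X_v$ is an operator on the system, and $\Delta_v$ dephases the ancilla. A linear map $\Phi$ is $k$-positive if $\Phi\otimes\idO_k$ is positive. For $k\geq d$ this is complete positivity~\cite{choi}. A channel is a linear, completely positive, trace-preserving map.

A standard monotone function is an operator monotone $f:(0,\infty)\to(0,\infty)$ with $f(1)=1$ and $f(x)=xf(1/x)$. In an eigenbasis of $\rho\in\cP^\circ$, with eigenvalues $\lambda_i$, the associated Fisher information of $X\in\cH$ is:
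\begin{align}\label{eq:K}
K_{f,\rho}(X):=\sum_{i,j}\frac{|X_{ij}|^2}{\lambda_j\,f(\lambda_i/\lambda_j)}\,.
\end{align}
It does not increase under channels~\cite{petz}. The Bures metric $K_B$, which is the one in the quantum Cram\'er--Rao bound, corresponds to $f_B(x)=(1+x)/2$.

Every $f$ is concave and analytic, and $f_B$ is its tangent at $x=1$. Hence either $f=f_B$, or $f(x)<f_B(x)$ for all $x\neq1$. It follows that:
\begin{align}\label{eq:order}
K_{B,\rho}(X)\leq K_{f,\rho}(X)\,,
\end{align}
and for $f\neq f_B$ equality holds exactly when $[X,\rho]=0$. Completing the square gives the well-known formula:
\begin{align}\label{eq:var}
K_{B,\rho}(X)=\max_{L\in\cH}\big(2\,\Tr{LX}-\Tr{\rho L^2}\big)\,.
\end{align}
The unique maximiser is the symmetric logarithmic derivative, defined by $X=\frac12\{L,\rho\}$, and the maximum is $\Tr{\rho L^2}$. Rescaling $L$, and using the Cauchy--Schwarz inequality, we obtain respectively:
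\begin{align}
\Tr{LX}^2&\leq\Tr{\rho L^2}\,K_{f,\rho}(X)&&\text{for every }L\in\cH\,,\label{eq:cr}\\
K_{B,\rho}(Z+Z^\dagger)&\leq4\,\Tr{Z\rho^{-1}Z^\dagger}&&\text{for every matrix }Z\,.\label{eq:Z}
\end{align}

Maps defined on states will always be extended homogeneously, $\Lambda(r\rho):=r\Lambda(\rho)$. For a state $\rho$ and a traceless $X$, Eq.~\eqref{eq:K} gives:
\begin{align}\label{eq:cone}
K_{f,r\rho}(s\rho+rX)=\frac{s^2}{r}+r\,K_{f,\rho}(X)\,,
\end{align}
as noted in~\cite[Box~12]{source}. So if a trace-preserving map contracts $K_f$ on states, its extension contracts $K_f$ in all Hermitian directions.

For positive semidefinite matrices, the fidelity is $F(\rho,\sigma):=\|\sqrt\rho\sqrt\sigma\|_1$, and the Bures length $D$ is given by~\cite{uhlmann,bhatia}:
\begin{align}\label{eq:D}
D(\rho,\sigma)^2:=\Tr{\rho}+\Tr{\sigma}-2F(\rho,\sigma)
=\min_{WW^\dagger=\rho,\;VV^\dagger=\sigma}\|W-V\|_2^2\,.
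\end{align}
The minimum runs over matrices with any common number of columns, that is, over purifications. $D$ is a distance, and the last expression shows that:
\begin{align}
D\Big(\sum_i\rho_i,\sum_i\sigma_i\Big)^2&\leq\sum_iD(\rho_i,\sigma_i)^2\,,\label{eq:sub}\\
\sum_iD(b_i\rho b_i^\dagger,b_i\sigma b_i^\dagger)^2&\leq D(\rho,\sigma)^2
\qquad\text{if }\sum_ib_i^\dagger b_i=\id\,.\label{eq:instr}
\end{align}
In particular $D^2$, being homogeneous, is jointly convex.

The result that we are going to strengthen is the following:
\begin{theorem}[Scandi \emph{et al.}~\cite{source,physicality}]\label{thm:linear}
Let $\Phi$ be a linear, Hermitian preserving, trace-preserving map on $d\times d$ matrices. Suppose that $\Phi\otimes\idO_d$ sends at least one full-rank state to a full-rank state, and that it contracts $K_f$ at all such states. Then $\Phi$ is completely positive.
\end{theorem}

\section{Linearity from the contraction of Fisher information}\label{sec:main}

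We now replace $\Phi\otimes\idO$ by a general map $\Lambda$ of the joint state. A perturbation $X$ of $\rho$ then evolves with the derivative $\de\Lambda_\rho$. As in Thm.~\ref{thm:linear}, we do not assume that states are sent to states.

\begin{theorem}\label{thm:main}
Let $f$ be a standard monotone function, and let $\Lambda:\cS^\circ(AR)\to\cH(A'R)$ be continuously differentiable. Suppose that:
\begin{enumerate}
\item the ancilla is idle, i.e., $\Lambda(\rho)_R=\rho_R$ for all $\rho$;
\item $\Lambda(\rho)>0$ for at least one $\rho$;
\item whenever $\Lambda(\rho)>0$, every traceless $X\in\cH(AR)$ satisfies:
\begin{align}
K_{f,\Lambda(\rho)}(\de\Lambda_\rho(X))\leq K_{f,\rho}(X)\,.
\end{align}
\end{enumerate}
If $f\neq f_B$, suppose in addition that:
\begin{enumerate}\setcounter{enumi}{3}
\item $\Lambda\circ\Delta_v=\Delta_v\circ\Lambda$ for all $v$.
\end{enumerate}
Then $\Lambda=\Phi\otimes\idO_k$, where $\Phi$ is linear, trace preserving and $k$-positive. In particular, $\Phi$ is a channel if $k\geq d$.
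\end{theorem}

Conditions 1 and 4 hold automatically for the maps considered in Thm.~\ref{thm:linear}, which is therefore a special case, for every $f$. Condition 4 involves only deterministic noise on the ancilla, with no selection of outcomes. It does not hide linearity, as Box~1 shows.

The proof rests on two lemmas. The first says that the evolution of the branch $\rho_v$ is insensitive to the rest of the state. We write $\cU:=\{\rho\in\cP^\circ(AR):\Lambda(\rho)>0\}$, which is an open cone.

\begin{lemma}\label{lem:branch}
Assume conditions 1 and 3. Let $\rho\in\cU$, and let $X\in\cH(AR)$ satisfy $X_v=0$. If $f\neq f_B$, assume also that $\rho$ and $X$ commute with $P_v$. Then $\de\Lambda_\rho(X)_v=0$.
\end{lemma}

\begin{proof}
Put $Q:=\id-P_v$ and $a_\eps:=P_v+\eps Q$ for $\eps>0$. Let $\cW$ be the whole of $\cH(AR)$ if $f=f_B$, and the subspace commuting with $P_v$ otherwise.

Take $\sigma\in\cU\cap\cW$ and $Y:=\frac12\{Q,\sigma\}$. If $f\neq f_B$ then $Y$ commutes with $\sigma$, so in both cases $K_{f,\sigma}(Y)=K_{B,\sigma}(Y)=\Tr{\sigma Q}$. By condition 1, both $\Tr{Q\,\de\Lambda_\sigma(Y)}$ and $\Tr{\Lambda(\sigma)Q^2}$ equal $\Tr{\sigma Q}$. Then Eqs.~\eqref{eq:order}, \eqref{eq:var} and condition 3 give:
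\begin{align}
\Tr{\sigma Q}=2\,\Tr{Q\,\de\Lambda_\sigma(Y)}-\Tr{\Lambda(\sigma)Q^2}
\leq K_{B,\Lambda(\sigma)}(\de\Lambda_\sigma(Y))\leq K_{f,\sigma}(Y)=\Tr{\sigma Q}\,.
\end{align}
Hence $Q$ is the maximiser in Eq.~\eqref{eq:var} also at the output, which means that:
\begin{align}\label{eq:ode}
\de\Lambda_\sigma(\{Q,\sigma\})=\{Q,\Lambda(\sigma)\}\,.
\end{align}
The curve $\sigma_\eps:=a_\eps\sigma a_\eps$ lies in $\cP^\circ\cap\cW$ and obeys $\eps\,\partial_\eps\sigma_\eps=\{Q,\sigma_\eps\}$. By Eq.~\eqref{eq:ode}, the matrix $a_\eps^{-1}\Lambda(\sigma_\eps)a_\eps^{-1}$ is constant on the largest open interval around $\eps=1$ on which $\sigma_\eps\in\cU$. This interval has no endpoint in $(0,\infty)$, because continuity would give $\Lambda(\sigma_\eps)=a_\eps\Lambda(\sigma)a_\eps>0$ there. So $\Lambda(a_\eps\sigma a_\eps)=a_\eps\Lambda(\sigma)a_\eps$ for all $\eps>0$ and all $\sigma\in\cU\cap\cW$. Differentiating at $\sigma=\rho$ in the direction $X\in\cW$, we get:
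\begin{align}\label{eq:equiv}
\Lambda(\rho_\eps)=a_\eps\Lambda(\rho)a_\eps\,,\qquad
\de\Lambda_{\rho_\eps}(a_\eps Xa_\eps)=a_\eps\,\de\Lambda_\rho(X)\,a_\eps\,.
\end{align}

Next we claim that, as $\eps\to0$:
\begin{align}\label{eq:small}
K_{f,\rho_\eps}(a_\eps Xa_\eps)=O(\eps^2)\,.
\end{align}
For $f=f_B$, use $X_v=0$ to write $X=Z+Z^\dagger$ with $Z:=QXP_v+\frac12QXQ$. Since $a_\eps Z=\eps Z$, Eq.~\eqref{eq:Z} bounds the left-hand side by $4\eps^2\,\Tr{Z\rho^{-1}Z^\dagger}$. For $f\neq f_B$ the matrix $\rho$ is block diagonal and $X=QXQ$, so the left-hand side equals $\eps^2K_{f,\rho}(X)$.

Finally, set $G:=\de\Lambda_\rho(X)_v$, and apply Eq.~\eqref{eq:cr} at $\Lambda(\rho_\eps)$ with $L=G\otimes P_v$. Together with Eq.~\eqref{eq:equiv} and condition 3, this yields:
\begin{align}
\Tr{G^2}^2\leq\Tr{\Lambda(\rho)_v\,G^2}\;K_{f,\rho_\eps}(a_\eps Xa_\eps)\,.
\end{align}
Letting $\eps\to0$ gives $G=0$.
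\end{proof}

The second lemma uses the fact that $v$ can be any superposition.

\begin{lemma}\label{lem:product}
Let $\Gamma$ be a continuously differentiable map from a connected open cone in $\cH(AR)$ to $\cH(A'R)$, with $\Gamma(r\rho)=r\Gamma(\rho)$ for $r>0$. Suppose that $X_v=0$ implies $\de\Gamma_\rho(X)_v=0$, for all $\rho$, $X$ and $v$. Then $\Gamma$ is the restriction of $\Phi\otimes\idO_k$ for a linear, Hermitian preserving $\Phi$.
\end{lemma}

\begin{proof}
Fix $\rho$, $Z\in\cH(A)$ and $Y\in\cH(A')$. Define a real linear map $T$ on $\cH(R)$ by:
\begin{align}
\Tr{h\,T(g)}=\Tr{(Y\otimes g)\,\de\Gamma_\rho(Z\otimes h)}\qquad\text{for all }g,h\in\cH(R)\,.
\end{align}
By hypothesis, every $h$ orthogonal to $P_v$ is orthogonal to $T(P_v)$, so $T(P_v)=c(v)P_v$. The function $c$ is continuous on the connected unit sphere, and takes values in the finite spectrum of $T$. It is therefore constant, and $T$ is $c$ times the identity. The constant is bilinear in $(Y,Z)$, so it equals $\Tr{Y\,\Phi_\rho(Z)}$ for a linear map $\Phi_\rho$. This shows that $\de\Gamma_\rho=\Phi_\rho\otimes\idO_k$.

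Now choose a basis $h_1,\dots,h_{k^2}$ of $\cH(R)$, and expand $\rho=\sum_\mu\rho^\mu\otimes h_\mu$ and $\Gamma=\sum_\mu\Gamma^\mu\otimes h_\mu$. Consider a neighbourhood that is a product of balls in the variables $\rho^\mu$. There $\Gamma^\mu$ depends only on $\rho^\mu$, and its derivative is $\Phi_\rho$. Thus $\Phi_\rho$ is a function of $\rho^1$ alone, and also of $\rho^2$ alone, so it is locally constant. By connectedness it equals a fixed $\Phi$. Homogeneity then gives $\Gamma(\rho)=\de\Gamma_\rho(\rho)=(\Phi\otimes\idO_k)(\rho)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Let $\rho\in\cU$ and $X_v=0$. If $f=f_B$, Lemma~\ref{lem:branch} gives $\de\Lambda_\rho(X)_v=0$. If $f\neq f_B$, condition 4 shows that $\Delta_v(\rho)\in\cU$ and that:
\begin{align}
\de\Lambda_\rho(X)_v=\de\Lambda_{\Delta_v(\rho)}(\Delta_v(X))_v\,,
\end{align}
which vanishes by the same lemma. By condition 2 we can choose a connected component $\cU_0$ of $\cU$. It is an open cone, so Lemma~\ref{lem:product} gives $\Lambda=\Phi\otimes\idO_k$ on $\cU_0$.

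To see that $\cU_0=\cP^\circ$ we use the divergence of the metric at the boundary, which is the idea behind the proof of Thm.~\ref{thm:linear} in~\cite{source}. Let $\rho_n\in\cU_0$ converge to $\rho\in\cP^\circ$, and let $w$ be a unit vector of $A'R$. Note that $\de\Lambda_{\rho_n}(\rho_1)=\Lambda(\rho_1)$. Then Eq.~\eqref{eq:cr} with $L=\ketbra{w}{w}$ and condition 3 give:
\begin{align}
0<\bra{w}\Lambda(\rho_1)\ket{w}^2\leq\bra{w}\Lambda(\rho_n)\ket{w}\;K_{f,\rho_n}(\rho_1)\,.
\end{align}
The last factor has a finite limit, so $\bra{w}\Lambda(\rho)\ket{w}>0$. Hence $\rho\in\cU$, and so $\rho\in\cU_0$. Thus $\cU_0$ is open and closed in the connected set $\cP^\circ$, and the two coincide. By continuity $\Phi\otimes\idO_k$ is positive, and by condition 1 it preserves the trace.
\end{proof}

If one only wants the reduced dynamics to be linear, condition 4 can be replaced by the absence of signalling from the ancilla to the system:

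\begin{corollary}\label{cor:ns}
Let $\Lambda:\cS^\circ(AR)\to\cS^\circ(A'R)$ be continuously differentiable, and let it satisfy conditions 1 and 3 for some $f$. If $\TrP{R}{\Lambda(\rho)}=\varphi(\TrP{R}{\rho})$ for some map $\varphi$, then $\varphi$ is linear and positive.
\end{corollary}

\begin{proof}
Fix $v$, and consider $\rho=\beta\otimes P_v+\gamma\otimes(\id-P_v)$ with $\beta,\gamma>0$. By Lemma~\ref{lem:branch}, $\Lambda(\rho)_v$ does not depend on $\gamma$; call it $g(\beta)$. By the same lemma, $\Lambda(\rho)_u$ does not depend on $\beta$ when $u\perp v$. Differentiating $\varphi(\beta+(k-1)\gamma)=\TrP{R}{\Lambda(\rho)}$ in $\beta$, we find that $\de\varphi_\alpha=\de g_\beta$ whenever $0<\beta<\alpha$. Any two positive definite matrices $\alpha$ admit a common $\beta$. So $\de\varphi$ is constant, and $\varphi$ is linear by homogeneity. It is positive because the outputs of $\Lambda$ are.
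\end{proof}

Therefore every such non-signalling extension of a nonlinear evolution, for instance one of the type proposed in~\cite{polchinski,czachor}, increases each of the Fisher informations somewhere.

\begin{tcolorbox}[breakable,title=\textbf{Box 1. The role of the hypotheses}]
Let $p:=\bra{0}\alpha\ket{0}$ and $q:=\frac12+\frac{p^2}{4}$, and define the nonlinear map $\varphi(\alpha):=\mathrm{diag}(q,1-q)$. It contracts every Fisher metric, since:
\begin{align}
\frac{\dot q^2}{q(1-q)}\leq\frac43\,\dot p^2\leq\frac{\dot p^2}{p(1-p)}\leq K_{f,\alpha}(\dot\alpha)\,.
\end{align}
So an ancilla is necessary. A classical ancilla is not enough: by Eq.~\eqref{eq:cone}, the map $\bigoplus_i\rho_i\mapsto\bigoplus_i\varphi(\rho_i)$ contracts every $K_f$ on block diagonal states, and it preserves the weights of the blocks.

The map $\rho\mapsto\varphi(\TrP{R}{\rho})\otimes\id/k$ satisfies conditions 2, 3 and 4, while $\rho\mapsto\varphi(\TrP{R}{\rho})\otimes\rho_R$ satisfies conditions 1, 2 and 4. Both are nonlinear, so neither condition 1 nor condition 3 can be omitted.

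Finally, $k$-positivity cannot be improved. If $\Lambda=\Phi\otimes\idO_k$ is positive and trace preserving, Kadison's inequality $\Lambda^\dagger(L)^2\leq\Lambda^\dagger(L^2)$ for Hermitian $L$~\cite{kadison} and Eq.~\eqref{eq:var} show that $\Lambda$ contracts $K_B$.
\end{tcolorbox}

\subsection{The special role of the Bures metric}

In Thm.~\ref{thm:linear} the choice of $f$ is immaterial. Among nonlinear maps this is no longer so, and the distinction made in Thm.~\ref{thm:main} is exact:

\begin{theorem}\label{thm:only}
Fix $d,d',k\geq2$. Conditions 1--3 force $\Lambda$ to be linear if and only if $f=f_B$. For every other $f$ there is a smooth nonlinear $\Lambda:\cS^\circ(AR)\to\cS^\circ(A'R)$ that satisfies them, and for which $\TrP{R}{\Lambda(\rho)}$ is constant.
\end{theorem}

\begin{proof}
One direction is Thm.~\ref{thm:main}, so let $f\neq f_B$. Choose linearly independent traceless $Z_1,Z_2\in\cH(A)$. Let $h_1:=\mathrm{diag}(1,\dots,k)$, and let $h_2$ be the $k\times k$ matrix with all entries equal to one. For small $s>0$, the matrix:
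\begin{align}
\pi:=\frac{\id+s\,(Z_1\otimes h_1+Z_2\otimes h_2)}{dk}
\end{align}
is a full-rank state with $\pi_R=\id/k$. An operator on $R$ that commutes with $\pi$ commutes with $h_1$ and $h_2$, so it is a multiple of the identity.

Let $X$ be traceless. Inserting $L=kX_R$ in Eq.~\eqref{eq:var}, we get:
\begin{align}
K_{f,\pi_R}(X_R)=k\,\Tr{X_R^2}\leq K_{B,\pi}(X)\leq K_{f,\pi}(X)\,.
\end{align}
If both inequalities are equalities, then $X=\frac12\{L,\pi\}$ and $0=[X,\pi]=\frac12[L,\pi^2]$. In that case $L$ commutes with $\pi$. Being traceless it vanishes, and so does $X$. Therefore the channel $\Lambda_0(\rho):=\frac{\id}{d'}\otimes\rho_R$ contracts $K_f$ strictly in every nonzero traceless direction at $\pi$. By continuity the same holds on a small compact neighbourhood $C\subset\cS^\circ$ of $\pi$.

Take a smooth real function $\chi$ supported in $C$ with $\chi(\pi)=1$, and nonzero traceless $Y\in\cH(A')$ and $y\in\cH(R)$. Define:
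\begin{align}
\Lambda(\rho):=\Lambda_0(\rho)+\eta\,\chi(\rho)\,Y\otimes y\,.
\end{align}
This map has the same two marginals as $\Lambda_0$. The set of unit tangent vectors over $C$ is compact, so for small $\eta>0$ it is positive definite and contractive on $C$. Outside $C$ it equals $\Lambda_0$. It is not linear, since it agrees with $\Lambda_0$ on an open set but not at $\pi$.
\end{proof}

For the Bures metric there is also a version for finite distances. It assumes no regularity, and it asks the ancilla to be idle only when its state is pure:

\begin{theorem}\label{thm:fidelity}
An arbitrary map $\Lambda:\cS(AR)\to\cS(A'R)$ equals $\Phi\otimes\idO_k$, with $\Phi$ linear, trace preserving and $k$-positive, if and only if:
\begin{enumerate}
\item $\Lambda(\alpha\otimes P_v)_R=P_v$ for all $\alpha\in\cS(A)$ and all $v$;
\item $F(\Lambda(\rho),\Lambda(\sigma))\geq F(\rho,\sigma)$ for all $\rho,\sigma$.
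\end{enumerate}
\end{theorem}

\begin{corollary}
Let $k\geq d$. A map $\varphi:\cS(A)\to\cS(A')$ is a channel if and only if $\alpha\otimes P_v\mapsto\varphi(\alpha)\otimes P_v$ can be extended to $\cS(AR)$ without increasing any Bures length.
\end{corollary}

\begin{proof}[Proof of Thm.~\ref{thm:fidelity}]
The fidelity is the minimum over measurements of the classical fidelity of the outcomes~\cite{fuchs}. So it does not decrease under positive trace-preserving maps, which proves necessity.

Conversely, the first condition gives $\Lambda(\alpha\otimes P_v)=\varphi_v(\alpha)\otimes P_v$ for some maps $\varphi_v$. Let $\rho$ be a state, and put $p_v:=\Tr{\rho_v}$ and $q_v:=\Tr{\Lambda(\rho)_v}$. If $p_v>0$, set $\alpha:=\rho_v/p_v$. From the identity $F(\rho,\alpha\otimes P_v)=F(\rho_v,\alpha)$ we obtain:
\begin{align}\label{eq:chain}
\sqrt{p_v}=F(\rho,\alpha\otimes P_v)\leq F(\Lambda(\rho)_v,\varphi_v(\alpha))\leq\sqrt{q_v}\,.
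\end{align}
So $p_v\leq q_v$ for all $v$, and summing over an orthonormal basis containing $v$ shows that $p_v=q_v$. Equality in the last step of Eq.~\eqref{eq:chain} requires the two arguments to be proportional. Hence $\Lambda(\rho)_v=\varphi_v(\rho_v)$, which also holds when $p_v=0$.

Taking $\rho=\alpha\otimes P_u$ gives $\varphi_u=\varphi_v$ whenever $u$ and $v$ are not orthogonal. So all the $\varphi_v$ equal a single map $\varphi$.

We can now compare two measurements of the ancilla, as in Gisin's argument~\cite{gisin}. Take $\rho=p\,\alpha\otimes P_u+(1-p)\,\beta\otimes P_v$ with $u\perp v$, and let $w_\pm:=(u\pm v)/\sqrt2$. The identity $\Lambda(\rho)_u+\Lambda(\rho)_v=\Lambda(\rho)_{w_+}+\Lambda(\rho)_{w_-}$ reads:
\begin{align}
p\,\varphi(\alpha)+(1-p)\,\varphi(\beta)=\varphi(p\,\alpha+(1-p)\,\beta)\,.
\end{align}
Thus $\varphi$ extends to a linear, trace-preserving $\Phi$. For every state $\rho$, the difference $X:=\Lambda(\rho)-(\Phi\otimes\idO_k)(\rho)$ has $X_v=0$ for all $v$, so it vanishes by polarisation. Since the outputs of $\Lambda$ are states, $\Phi$ is $k$-positive.
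\end{proof}

\subsection{Markovianity and nonlinear master equations}

For linear evolutions, a monotone decrease of Fisher information on system and ancilla is equivalent to CP-divisibility~\cite{abiuso,source}. Consider now a general master equation $\dot\rho=V_t(\rho)$ on $\cS^\circ(AR)$, so that perturbations obey $\dot X=\de(V_t)_\rho(X)$. The rate of change of the Fisher information at time $t$ depends only on $V_t$. We can therefore fix $t$ and omit it.

\begin{theorem}\label{thm:markov}
Let $V:\cS^\circ(AR)\to\cH(AR)$ be continuously differentiable, with $V(\rho)_R=0$ for all $\rho$. Then $\frac{\de}{\de t}K_{B,\rho}(X)\leq0$ for all $\rho$ and all traceless $X$ if and only if $V=\mathcal L\otimes\idO_k$, where $\mathcal L$ is linear and generates a semigroup of $k$-positive trace-preserving maps. For $k\geq d$ this means that, for some Hermitian $H$ and some operators $J_i$:
\begin{align}\label{eq:gkls}
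\mathcal L(\alpha)=-i[H,\alpha]+\sum_i\Big(J_i\,\alpha\,J_i^\dagger-\frac12\{J_i^\dagger J_i,\alpha\}\Big)\,.
\end{align}
\end{theorem}

The solutions are not assumed to stay in the state space, so Thm.~\ref{thm:main} cannot be applied to the flow. A direct proof is given in App.~\ref{app:markov}. By Thm.~\ref{thm:markov}, any nonlinearity of $V$ produces an increase of Bures information at some state, already for a qubit ancilla.

\section{Stability under a gain of Fisher information}\label{sec:stability}

Contraction can only be tested with finite precision, so one would like to know what a small violation permits. Let $\varphi:\cS(A)\to\cS(A')$ be an arbitrary map, and let $\delta\geq0$. We call $\Lambda:\cS(AR)\to\cS(A'R)$ an \emph{extension of $\varphi$ with gain $\delta$} if, for all arguments:
\begin{align}\label{eq:gain}
\Lambda(\alpha\otimes P_v)=\varphi(\alpha)\otimes P_v\,,\qquad
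\Lambda(\rho)_R=\rho_R\,,\qquad
D(\Lambda(\rho),\Lambda(\sigma))^2\leq(1+\delta)\,D(\rho,\sigma)^2\,.
\end{align}
The last requirement is the finite form of a growth of $K_B$ by a factor of at most $1+\delta$. Indeed, such a growth stretches the geodesic distance $d_B=2\arccos F$ by at most $\sqrt{1+\delta}$, and $D=2\sin(d_B/4)$ is a concave, increasing function of $d_B$ that vanishes at zero. Eq.~\eqref{eq:gain} carries over to unnormalised states, because $D(r\rho,s\sigma)^2=(\sqrt r-\sqrt s)^2+\sqrt{rs}\,D(\rho,\sigma)^2$.

\begin{theorem}\label{thm:upper}
If $\varphi$ has an extension with gain $\delta$ for some $k\geq d$, then there is a channel $\Phi$ such that:
\begin{align}
\sup_{\alpha\in\cS(A)}D(\varphi(\alpha),\Phi(\alpha))\leq4\,\lceil\log_2d\rceil\,\sqrt\delta\,.
\end{align}
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $d\geq2$ and $0<\delta\leq1$ there is a map $\varphi$ with a qubit output that has an extension with gain $\delta$ for every $k$, and such that every linear, positive, trace-preserving $\Phi$ satisfies:
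\begin{align}
\sup_{\alpha\in\cS(A)}D(\varphi(\alpha),\Phi(\alpha))\geq\min\Big\{\frac12\,,\ \frac{\sqrt\delta\,\ln d}{9}\Big\}\,.
\end{align}
\end{theorem}

Since $D\leq\sqrt2$ on states, the largest possible distance from the set of channels is of order $\min\{1,\sqrt\delta\log d\}$. The constants are universal, and in particular independent of $d'$ and $k$.

\subsection{The upper bound}

We first prove a quantitative form of Eq.~\eqref{eq:equiv}. Throughout, $\Lambda$ satisfies Eq.~\eqref{eq:gain}.

\begin{lemma}\label{lem:filter}
For $\rho\geq0$ and an operator $0\leq a\leq\id$ on $R$:
\begin{align}
D\big(\Lambda(a\rho a),\,a\Lambda(\rho)a\big)^2\leq\delta\,\Tr{\rho\,(\id-a)^2}\,.
\end{align}
\end{lemma}

\begin{proof}
Put $x:=\Tr{\rho(\id-a)^2}$. By Eq.~\eqref{eq:D}, $D(\rho,a\rho a)^2\leq\|\sqrt\rho-a\sqrt\rho\|_2^2=x$. So there are $W$ and $V$ with $WW^\dagger=\Lambda(\rho)$, $VV^\dagger=\Lambda(a\rho a)$ and $\|W-V\|_2^2\leq(1+\delta)x$.

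The marginals of $WW^\dagger$ and $VV^\dagger$ on $R$ are $\rho_R$ and $a\rho_Ra$. In particular, the range of $V$ lies in the support of $a$. Taking inverses on this support, and using $a\leq\id$, we find:
\begin{align}
\|V-aW\|_2^2&\leq\|a^{-1/2}V-a^{1/2}W\|_2^2
=2\,\Tr{a\rho}-2\,\mathrm{Re}\,\Tr{W^\dagger V}\nonumber\\
&=\|W-V\|_2^2-x\leq\delta x\,.
\end{align}
The claim follows from Eq.~\eqref{eq:D}.
\end{proof}

Applying this bound separately to each of $N$ outcomes of a measurement would cost a factor $N$. The cost becomes logarithmic if the measurement is performed as a binary tree, a construction taken from~\cite{anderssonoi}.

\begin{lemma}\label{lem:tree}
Let $\rho\in\cS(AR)$. Let $\{M_x\}$ be at most $2^n$ positive operators on $R$, of rank at most one, whose sum is a projector $\Pi$ with $\Pi\rho=\rho$. Then:
\begin{align}
\sum_xD\big(\varphi(\TrP{R}{M_x\rho}),\,\TrP{R}{M_x\Lambda(\rho)}\big)^2\leq n^2\delta\,.
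\end{align}
\end{lemma}

\begin{proof}
Adding zero operators, label the outcomes by strings of $n$ bits. For a shorter string $s$, let $M_s$ be the sum of the $M_x$ whose label begins with $s$.

We construct operators $b_s$ with $b_s^\dagger b_s=M_s$, starting from $b_\emptyset:=\Pi$. Given $b_s$, with pseudoinverse $b_s^+$, put $E:=(b_s^+)^\dagger M_{s0}\,b_s^+$. Since $0\leq M_{s0}\leq M_s$, we have $0\leq E\leq\id$ and $b_s^\dagger Eb_s=M_{s0}$. We can therefore set $a_{s0}:=\sqrt E$, $a_{s1}:=\sqrt{\id-E}$ and $b_{si}:=a_{si}b_s$. Note that:
\begin{align}\label{eq:binary}
(\id-a_{s0})^2+(\id-a_{s1})^2=3\,\id-2\,(a_{s0}+a_{s1})\leq\id\,.
\end{align}
Define $\rho_s:=b_s\rho b_s^\dagger$, and the error at depth $j$:
\begin{align}
e_j:=\Big(\sum_{|s|=j}D\big(\Lambda(\rho_s),\,b_s\Lambda(\rho)b_s^\dagger\big)^2\Big)^{1/2}\,.
\end{align}
Then $e_0=0$, because $\Lambda(\rho)_R=\rho_R$ is supported in $\Pi$. To bound $e_{j+1}$, insert the intermediate points $a_{si}\Lambda(\rho_s)a_{si}$ and use the triangle inequality. One of the two resulting terms is controlled by Lemma~\ref{lem:filter} and Eq.~\eqref{eq:binary}, and the other by Eq.~\eqref{eq:instr}:
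\begin{align}
e_{j+1}\leq\Big(\delta\sum_{|s|=j}\Tr{\rho_s}\Big)^{1/2}+e_j=\sqrt\delta+e_j\,.
\end{align}
Hence $e_n^2\leq n^2\delta$. At a leaf, $b_x$ has rank at most one, so there is a unit vector $u_x$ with $b_xXb_x^\dagger=\TrP{R}{M_xX}\otimes P_{u_x}$ for all $X$. By the first identity in Eq.~\eqref{eq:gain}, $e_n^2$ is the sum in the statement.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:upper}]
Put $\ell:=\lceil\log_2d\rceil$. We begin with a finite family of pure states $\psi_x$ and a probability vector $p$. Let $\alpha:=\sum_xp_x\psi_x$, and let $\Psi\in\cS(AR)$ be a purification of $\alpha$, which exists because $k\geq d$. The state $\Lambda(\Psi)$ has the marginal $\Psi_R$. By the Choi correspondence~\cite{choi}, it equals $(\Phi_\alpha\otimes\idO_k)(\Psi)$ for some channel $\Phi_\alpha$, determined on the support of $\alpha$ and extended arbitrarily to $A$.

Consider the polytope of the vectors $q\geq0$ with $\sum_xq_x\psi_x=\alpha$. At a vertex the $\psi_x$ with $q_x>0$ are linearly independent, so there are at most $d^2\leq2^{2\ell}$ of them. For these outcomes there are positive rank-one operators $M_x$, summing to the support projector of $\Psi_R$, with $\TrP{R}{M_x\Psi}=q_x\psi_x$~\cite{hjw}. Lemma~\ref{lem:tree} then gives:
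\begin{align}
\sum_xq_x\,D(\varphi(\psi_x),\Phi_\alpha(\psi_x))^2\leq4\ell^2\delta\,.
\end{align}
The left-hand side is linear in $q$, so the bound holds on the whole polytope, and in particular at $q=p$.

The function $\sum_xp_xD(\varphi(\psi_x),\Phi(\psi_x))^2$ is linear in $p$, and continuous and convex in $\Phi$. Both variables range over compact convex sets. By the minimax theorem~\cite{sion}, there is a single channel $\Phi$ with:
\begin{align}\label{eq:pure}
D(\varphi(\psi),\Phi(\psi))\leq2\ell\sqrt\delta
\end{align}
for all $\psi$ in the family. For each $\psi$ this inequality defines a closed set of channels, and we have shown that any finitely many of these sets intersect. By compactness, some channel $\Phi$ satisfies Eq.~\eqref{eq:pure} for all pure states.

Finally, let $\alpha=\sum_{i=1}^dp_i\psi_i$ be the spectral decomposition of any state. Set $\rho:=\sum_ip_i\,\psi_i\otimes\ketbra{i}{i}$ and $\omega:=\TrP{R}{\Lambda(\rho)}$. Apply Lemma~\ref{lem:tree} to the vectors $\ket1,\dots,\ket d$, and then to their discrete Fourier transforms, for which $\TrP{R}{M_x\rho}=\alpha/d$. With Eq.~\eqref{eq:sub} this gives:
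\begin{align}
D\Big(\sum_ip_i\,\varphi(\psi_i),\,\omega\Big)\leq\ell\sqrt\delta\,,\qquad
D(\varphi(\alpha),\omega)\leq\ell\sqrt\delta\,.
\end{align}
By Eqs.~\eqref{eq:sub} and~\eqref{eq:pure}, the state $\sum_ip_i\varphi(\psi_i)$ is within $2\ell\sqrt\delta$ of $\Phi(\alpha)$. The triangle inequality concludes the proof.
\end{proof}

\subsection{An optimal nonlinear evolution}

The example is modelled on the logarithmic spiral $z\mapsto z|z|^{i\eps}$, which is almost isometric although its angle of rotation is unbounded~\cite{john}. Similar logarithmic twists obstruct linear approximation in Banach space theory~\cite{kaltonpeck}.

For a matrix $W$ define $G_t(W):=(WW^\dagger)^{it}W$, where all powers are taken on the support. The key point is that averaging over the two signs of $t$ cancels the distortion at first order:

\begin{lemma}\label{lem:spiral}
For any two matrices $W,V$ of the same size and any real $\eps$:
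\begin{align}
\frac12\sum_{t=\pm\eps}\|G_t(W)-G_t(V)\|_2^2\leq(1+4\eps^2)\,\|W-V\|_2^2\,.
\end{align}
\end{lemma}

This lemma is proved in App.~\ref{app:spiral}.

\begin{proof}[Proof of Thm.~\ref{thm:lower}]
Put $\eps:=\sqrt\delta/2$. In block form with respect to the output qubit, define:
\begin{align}
\Lambda(\rho):=\frac12\begin{pmatrix}\rho_R&N^\dagger\\ N&\rho_R\end{pmatrix},\qquad
N:=\frac12\Big\{\rho_R^{-i\eps},\,\TrP{A}{\rho^{1+i\eps}}\Big\}\,.
\end{align}
Then $\Lambda(\rho)_R=\rho_R$. On product states $\Lambda(\alpha\otimes\sigma)=\varphi(\alpha)\otimes\sigma$, where:
\begin{align}
\varphi(\alpha):=\frac12\begin{pmatrix}1&\bar z\\ z&1\end{pmatrix},\qquad z:=\Tr{\alpha^{1+i\eps}}\,.
\end{align}

Let $\ket\psi$ be a purification of $\rho$ on $ARE$. Add the output qubit, written first, and a further qubit with basis $\ket\pm$, and define:
\begin{align}
\Xi(\psi):=\frac12\Big(\ket0\,\rho_R^{i\eps}\ket\psi+\ket1\,\rho^{i\eps}\ket\psi\Big)\ket+
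+\frac12\Big(\ket0\,\rho^{-i\eps}\ket\psi+\ket1\,\rho_R^{-i\eps}\ket\psi\Big)\ket-\,.
\end{align}
Tracing out $A$, $E$ and the last qubit gives diagonal blocks $\rho_R/2$ and lower block $N/2$. So $\Xi(\psi)$ is a purification of $\Lambda(\rho)$, which is therefore a state.

If $\psi$ is read as a matrix with rows indexed by $R$, then $\rho_R^{it}\ket\psi$ is $G_t(\psi)$. If the rows are indexed by $AR$, the same is true of $\rho^{it}\ket\psi$. The four terms of $\Xi$ lie in orthogonal subspaces, so two applications of Lemma~\ref{lem:spiral} give:
\begin{align}
\|\Xi(\psi)-\Xi(\psi')\|^2\leq(1+4\eps^2)\,\|\psi-\psi'\|^2\,.
\end{align}
Choosing purifications that attain the minimum in Eq.~\eqref{eq:D}, we conclude that $\Lambda$ is an extension of $\varphi$ with gain $4\eps^2=\delta$.

Now let $\Phi$ be linear, positive and trace preserving, and put $\eta:=\sup_\alpha D(\varphi(\alpha),\Phi(\alpha))$. All pure states have $z=1$, so $\varphi$ sends them to one pure state $\omega$. Let $\alpha_r$ be the uniform mixture of $r\leq d$ orthogonal pure states. By linearity and Eq.~\eqref{eq:sub}, $D(\Phi(\alpha_r),\omega)\leq\eta$.

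On the other hand, $\alpha_r$ has $z=e^{-i\theta}$ with $\theta:=\eps\ln r$. For $\theta\leq\pi$ this gives $D(\varphi(\alpha_r),\omega)=2\sin(\theta/4)$. By the triangle inequality:
\begin{align}
\eta\geq\sin(\theta/4)\,.
\end{align}
If $\eps\ln d\leq\pi$, take $r=d$. Since $\sin x\geq\frac89x$ on $[0,\pi/4]$, we get $\eta\geq\sqrt\delta\,\ln d/9$. Otherwise, take the largest $r$ with $\theta\leq\pi$. Then $\theta>\pi-\eps\ln2>2\pi/3$, so $\eta\geq1/2$.
\end{proof}

\section{Conclusions and open questions}

The converse of the Chentsov--Petz theorem found in~\cite{source,physicality} selects the channels among linear maps. We have shown that Fisher information selects them among nonlinear maps too, and that it also fixes their action on correlated states. For the Bures metric it is enough that the ancilla be idle, and this property characterises that metric within the Fisher family. For the other metrics it is enough to add that the evolution commutes with dephasing of the ancilla. The phenomenon has no classical counterpart (Box~1). Quantitatively, a gain $\delta$ of Bures information allows a departure from the channels of order $\min\{1,\sqrt\delta\log d\}$, and no more.

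Two questions remain open. First, for $f\neq f_B$, Corollary~\ref{cor:ns} shows that contraction and the absence of signalling make the reduced dynamics linear and positive. We do not know whether they make it completely positive when the ancilla is large. Second, Thm.~\ref{thm:upper} controls the evolution $\varphi$ of the system. We have not determined how far the extension $\Lambda$ can be from $\Phi\otimes\idO_k$ on correlated states.

\appendix
\section{Proof of Theorem~\ref{thm:markov}}\label{app:markov}

If $V$ generates a semigroup of linear, positive, trace-preserving maps, then $K_B$ does not increase, as seen in Box~1.

For the converse, extend $V$ homogeneously to $\cP^\circ$. Since $V$ is traceless, Eq.~\eqref{eq:cone} shows that $K_B$ is non-increasing in all Hermitian directions. Define a symmetric bilinear form on $\cH(AR)$ by:
\begin{align}
q_\rho(L,M):=\Tr{V(\rho)\{L,M\}}-\Tr{L\,\de V_\rho(\{M,\rho\})}-\Tr{M\,\de V_\rho(\{L,\rho\})}\,.
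\end{align}
Let $X=\frac12\{L,\rho\}$. Differentiating Eq.~\eqref{eq:var} at its maximiser gives:
\begin{align}
\frac{\de}{\de t}K_{B,\rho}(X)=2\,\Tr{L\,\de V_\rho(X)}-\Tr{V(\rho)L^2}=-\frac12\,q_\rho(L,L)\,.
\end{align}
So $q_\rho$ is positive semidefinite, and it obeys the Cauchy--Schwarz inequality.

Fix $v$, and let $Q$, $a_\eps$ and $\rho_\eps$ be as in the proof of Lemma~\ref{lem:branch}. Both $V$ and its derivative have zero marginal on $R$, so $q_\rho(Q,Q)=0$. Hence $q_\rho(L,Q)=0$ for all $L$, which says that $\de V_\rho(\{Q,\rho\})=\{Q,V(\rho)\}$. This is Eq.~\eqref{eq:ode}, now on the whole of $\cP^\circ$. Integrating it as before, we obtain:
\begin{align}\label{eq:Vequiv}
V(\rho_\eps)=a_\eps V(\rho)a_\eps\,,\qquad
\de V_{\rho_\eps}(a_\eps Xa_\eps)=a_\eps\,\de V_\rho(X)\,a_\eps\quad\text{for all }X\in\cH(AR)\,.
\end{align}

Suppose now that $X_v=0$, and let $L_\eps$ be the symmetric logarithmic derivative of $a_\eps Xa_\eps$ at $\rho_\eps$. By Eq.~\eqref{eq:small}, $\Tr{\rho\,a_\eps L_\eps^2a_\eps}=O(\eps^2)$. Since $\rho>0$, it follows that $\|L_\eps a_\eps\|_2=O(\eps)$.

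Put $G:=\de V_\rho(X)_v$ and $M:=G\otimes P_v$. Then $Ma_\eps=a_\eps M=M$ and $\{M,\rho_\eps\}=a_\eps\{M,\rho\}a_\eps$. Substituting Eq.~\eqref{eq:Vequiv} in the definition of $q$, we find:
\begin{align}
q_{\rho_\eps}(M,M)&=q_\rho(M,M)\,,\\
q_{\rho_\eps}(L_\eps,L_\eps)&=2\,\Tr{V(\rho)\,a_\eps L_\eps^2a_\eps}-4\,\Tr{a_\eps L_\eps a_\eps\,\de V_\rho(X)}=O(\eps)\,,\\
q_{\rho_\eps}(L_\eps,M)&=\Tr{V(\rho)(a_\eps L_\eps M+ML_\eps a_\eps)}
-\Tr{a_\eps L_\eps a_\eps\,\de V_\rho(\{M,\rho\})}-2\,\Tr{G^2}\nonumber\\
&=-2\,\Tr{G^2}+O(\eps)\,.
\end{align}
As $\eps\to0$, the Cauchy--Schwarz inequality forces $G=0$. Lemma~\ref{lem:product} then gives $V=\mathcal L\otimes\idO_k$, with $\mathcal L$ linear and Hermitian preserving.

The form $q_\rho$ is now linear in $\rho$, so it stays positive semidefinite at pure states. Take $\rho=\ketbra{u}{u}$ and $L=\ketbra{w}{w}$, for orthogonal unit vectors $u,w$ of $AR$. Then $\{L,\rho\}=0$, and $q_\rho(L,L)\geq0$ becomes:
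\begin{align}
\bra{w}\,V(\ketbra{u}{u})\,\ket{w}\geq0\,.
\end{align}
By Kossakowski's criterion~\cite{kossakowski}, a linear, Hermitian preserving map with traceless outputs generates a positive trace-preserving semigroup exactly when it has this property. So $e^{s\mathcal L}$ is $k$-positive for all $s\geq0$. For $k\geq d$ it is a semigroup of channels, whose generator has the form in Eq.~\eqref{eq:gkls}~\cite{gks,lindblad}.\qed

\section{Proof of Lemma~\ref{lem:spiral}}\label{app:spiral}

We adapt the argument with doubly substochastic matrices used in~\cite{acp} for Lipschitz estimates. Write the singular value decompositions:
\begin{align}
W=\sum_ix_i\,\ketbra{u_i}{u_i'}\,,\qquad V=\sum_jy_j\,\ketbra{v_j}{v_j'}\,,\qquad x_i,y_j>0\,,
\end{align}
and put $c_{ij}:=\langle u_i|v_j\rangle\langle v_j'|u_i'\rangle$. By the Cauchy--Schwarz and Bessel inequalities, $\sum_j|c_{ij}|\leq1$ and $\sum_i|c_{ij}|\leq1$. Since $\Tr{W^\dagger V}=\sum_{i,j}x_iy_jc_{ij}$, it follows that:
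\begin{align}\label{eq:substoch}
\sum_{i,j}(x_i-y_j)^2\,|c_{ij}|\leq\|W\|_2^2+\|V\|_2^2-2\sum_{i,j}x_iy_j\,|c_{ij}|\leq\|W-V\|_2^2\,.
\end{align}
The map $G_t$ replaces each coefficient $x$ by $x^{1+2it}$, so it preserves the norm. Therefore:
\begin{align}
\frac12\sum_{t=\pm\eps}\|G_t(W)-G_t(V)\|_2^2-\|W-V\|_2^2
&=2\sum_{i,j}x_iy_j\Big(1-\cos\Big(2\eps\ln\frac{x_i}{y_j}\Big)\Big)\,\mathrm{Re}\,c_{ij}\nonumber\\
&\leq4\eps^2\sum_{i,j}x_iy_j\Big(\ln\frac{x_i}{y_j}\Big)^2|c_{ij}|\,.
\end{align}
The logarithmic mean dominates the geometric mean, so $xy\,(\ln(x/y))^2\leq(x-y)^2$. The claim now follows from Eq.~\eqref{eq:substoch}.\qed

\end{document}
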